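\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\olZ}{\overline{Z}}

\title[Foliations with simple foliated flows]{A short proof of the classification of foliations with simple foliated flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez L\'opez, Kordyukov and Leichtnam that determines which transversely oriented codimension one foliations of closed manifolds carry simple foliated flows.
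\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the classification of codimension one foliations with simple foliated flows, which is due to \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL}. Such flows arise in Deninger's program \cite{Deninger}, where closed orbits and preserved leaves play the roles of finite and infinite primes, and the classification is an ingredient of the trace formula of \cite{AKL-trace}. A decomposition theorem for a related class of flows in dimension three can be found in \cite{KMNT}.

Throughout, $\FF$ is a smooth, transversely oriented foliation of codimension one on a closed connected manifold $M$. A flow is \emph{foliated} if it permutes the leaves. Its generator $Z$ then projects to a vector field $h(x)\partial_x$ in every local transverse coordinate $x$. The zeros of $h$ correspond to the leaves $L$ preserved by the flow, and the derivative of $h$ at such a zero is a number $\varkappa_L$ attached to $L$. The flow is \emph{transversely simple} if no $\varkappa_L$ vanishes. It is \emph{simple} if its fixed points and closed orbits are non-degenerate.

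Suppose that the holonomy of a compact leaf is linear in suitable transverse coordinates $x$. Then one can alter the differentiable structure of $M$ along that leaf by taking $\sign(x)|x|^\alpha$ as a new transverse coordinate, for some $\alpha>0$. This operation is a \emph{transverse power change} (Section~\ref{ss: power}).

The result to be proved is the following. It is contained in Theorem~\ref{t: equivalences}.

\begin{thm}[{\cite[Theorem~1.1]{AKL}}]\label{t: main}
There is a transversely simple foliated flow on $(M,\FF)$ if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item The leaves of $\FF$ are the fibers of a fiber bundle $M\to S^1$.
\item $\FF$ is an $\R$-Lie foliation with dense leaves.
\item $\FF$ is transversely affine and elementary, its developing map has image $\R$, and its global holonomy group is non-trivial and consists of homotheties.
\item $\FF$ is transversely projective, its developing map has image $S^1_\infty=\R\cup\{\infty\}$, and the non-trivial elements of its global holonomy group are hyperbolic, all with the same two fixed points.
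\item $\FF$ results from a foliation of type {\rm(iii)} or {\rm(iv)} by transverse power changes around finitely many compact leaves.
\end{enumerate}
In each of these cases, the flow can be chosen to be simple as well.
\end{thm}

In \cite{AKL}, simple foliated flows are regarded as a special kind of transversely simple ones. We require transverse simplicity explicitly, because the theorem is false without it (Remark~\ref{r: simple only}).

The proof in \cite{AKL} is the only earlier one known to us. It cuts $M$ along the preserved leaves, using Hector's theory of foliations almost without holonomy \cite{Hector}. It describes the pieces by means of Fedida's theorem and Reeb's local stability, and glues their transverse structures. The resulting foliations are identified through theorems of Inaba \cite{Inaba} and Inaba--Matsumoto \cite{IM}. Simple flows are then constructed on suspension models, and perturbed with Peixoto's version of the Kupka--Smale theorem for open manifolds \cite{Peixoto}. Here none of these results is needed. They are replaced by two observations.

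First, once power changes have made every $\varkappa_L$ equal to $\pm1$, one equation selects the transverse coordinates on all of $M$: they are the maps to $S^1_\infty$ that send $Z$ to $x\partial_x$. Any two of them differ locally by a homothety. So the holonomy group has the required form by construction. Moreover the developing map carries the flow to the flow $x\mapsto e^tx$, and this determines its image.

Second, if $\omega$ is a form defining $\FF$, then $f=\omega(Z)$ is a global defining function of the preserved leaves. After an explicit change of the leafwise part of $Z$, the function $f$ has no critical points along the orbits near those leaves. This keeps closed orbits away from them, so the classical Kupka--Smale theorem on the closed manifold $M$ is enough. That theorem is the only non-elementary result that we quote.

Several ingredients come from \cite{AKL}: the power changes and the normalization $\varkappa_L=\pm1$, the pull-back of $x\partial_x$ by the developing map, and the idea of combining a Morse function on the preserved leaves with a generic perturbation and a time change. The one-variable facts of Lemma~\ref{l: normal form} are classical, and are also used in \cite[Lemmas~3.9 and~4.2]{AKL}. The closed form dual to the flow appears in \cite[Lemma~1.10]{KMNT}, and atlases of first integrals with linear transition maps are familiar for holomorphic foliations \cite{CLLPT}. No statement of these papers is used in our proof.

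\section{Preliminaries}\label{s: prelims}

\subsection{Simple flows}\label{ss: simple}

A zero of a vector field is \emph{simple} if the linearization there is invertible. A closed orbit is \emph{simple} if $1$ is not an eigenvalue of the derivative of its Poincar\'e return map, and \emph{hyperbolic} if no eigenvalue has modulus $1$. A hyperbolic orbit is simple, and so are all of its iterates. Hyperbolicity depends only on the vector field near the orbit, and it is unaffected when the field is multiplied by a positive function. We will use the following part of the Kupka--Smale theorem, and only for uniform approximation.

\begin{thm}[\cite{Kupka,Smale}; see also {\cite[Chapter~3]{PdM}}]\label{t: KS}
On a closed manifold, the smooth vector fields whose closed orbits are all hyperbolic form a dense set in the $C^\infty$ topology.
\end{thm}

\subsection{Transverse vector fields and foliated flows}\label{ss: transverse}

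Let $N\FF=TM/T\FF$, and fix a $1$-form $\omega$ with $\ker\omega=T\FF$. A \emph{transverse coordinate} is a submersion $x$ from an open subset of $M$ to $\R$ or $S^1_\infty$, with $\ker dx=T\FF$, that respects the transverse orientation. It is real valued unless we say otherwise. Any two transverse coordinates differ locally by an increasing diffeomorphism.

A section $\olZ$ of $N\FF$ is a \emph{transverse vector field} if locally $dx(\olZ)=h(x)$ for some function $h$ of one variable. We then write $\olZ=h(x)\partial_x$. Such a section is invariant under holonomy. A vector field $Z$ generates a foliated flow exactly when its class $\olZ$ in $N\FF$ is a transverse vector field, and every section of $N\FF$ is the class of some vector field.

The zero set $M^0$ of a transverse vector field $\olZ$ is the union of the leaves preserved by the flow of $Z$. Put $M^1=M\sm M^0$. For a leaf $L\subset M^0$, the number $\varkappa_L=h'(x(p))$ depends neither on $x$ nor on $p\in L$. Thus transverse simplicity is a property of $\olZ$, and we apply the term to $\olZ$ as well.

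\subsection{Homogeneous foliations of codimension one}\label{ss: homogeneous}

Let $S$ be $\R$ or $S^1_\infty$, and let $G$ be a group of orientation preserving projective transformations of $S$. Suppose that $M$ is covered by $S$-valued transverse coordinates, any two of which differ locally by an element of $G$. Then $\FF$ is called \emph{$\R$-Lie}, \emph{transversely affine} or \emph{transversely projective} when $G$ is the group of translations, $\Aff^+(\R)$ or $\PSL(2,\R)$, respectively.

The germs of the maps $g\circ x$, for $g\in G$ and $x$ in the given family, form a covering space of $M$, and $G$ acts simply transitively on its fibers. A connected component is a regular covering $\pi:\widetilde M\to M$ whose deck group is a subgroup $\Hol\FF\subset G$, the \emph{global holonomy group}. Evaluation of germs defines the \emph{developing map} $D:\widetilde M\to S$. It is an equivariant submersion, locally of the form $g\circ x\circ\pi$ (see \cite[Section~III.3]{Godbillon}).

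A transversely affine foliation is \emph{elementary} if $\Hol\FF$ is abelian and $\FF$ is \emph{almost without holonomy}, meaning that only compact leaves can have holonomy. The $\R$-Lie foliations are those defined by closed forms, and they obey a well-known dichotomy (cf.\ \cite[Section~9.3]{CC}).

\begin{lem}\label{l: closed form}
If $T\FF=\ker\eta$ for a closed $1$-form $\eta$, then $\FF$ is of type {\rm(i)} or {\rm(ii)}.
\end{lem}

\begin{proof}
Choose a vector field $X$ with $\eta(X)=1$, and a primitive $F$ of $\eta$ on the universal cover of $M$. The lifted flow $\xi$ of $X$ satisfies $F\circ\xi^t=F+t$. It therefore identifies the universal cover with $F^{-1}(0)\times\R$, and $F$ with the second projection. In particular the fibers of $F$ are connected. So the inverse images of the leaves of $\FF$ are the sets $F^{-1}(c+P)$, where $P\subset\R$ is the group of periods of $\eta$.

If $P$ is dense, then so is every leaf. Otherwise $P$ is discrete, and $F$ induces a submersion $M\to\R/P$ whose fibers are the leaves. Since $M$ is compact, $P\ne0$ and this submersion is a fiber bundle over a circle.
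\end{proof}

\subsection{Transverse power changes}\label{ss: power}

A \emph{linear atlas} along a compact leaf $L$ is a finite family of charts $(U_k,(x_k,y_k))$ of $M$ covering $L$, such that $x_k$ is a transverse coordinate with zero set $L\cap U_k$, and the changes of coordinates are locally of the form
\[
(x,y)\mapsto(ax,g(y))\;,\qquad a>0\text{ constant}\;.
\]
The constants $a$ define a flat line bundle over $L$, whose monodromy gives the holonomy of $L$. The charts identify a neighborhood of $L$ with a neighborhood of the zero section, foliated by the horizontal leaves. Conversely, any identification of this kind yields a linear atlas.

For $\alpha>0$, let $u_k=\sign(x_k)|x_k|^\alpha$. The charts $(u_k,y_k)$ are related to each other by the maps $(u,y)\mapsto(a^\alpha u,g(y))$, and they are compatible with the smooth charts of $M\sm L$. So they define a new differentiable structure, for which $\FF$ is again smooth. This is the \emph{transverse power change} of exponent $\alpha$ around $L$, described in terms of the flat bundle in \cite[Sections~5.4 and~6.1]{AKL}. The charts $(u_k,y_k)$ form a linear atlas for the new structure, and the change of exponent $1/\alpha$ restores the old one.

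\section{Transversely simple foliated flows}\label{s: transv simple}

\begin{lem}\label{l: normal form}
Let $\olZ$ be a transverse vector field, and let $p$ be a point of a leaf $L$.
\begin{enumerate}[\rm(a)]
\item If $\olZ(p)\ne0$, then $\olZ=x\partial_x$ for some transverse coordinate $x$ around $p$.
\item If $\olZ(p)=0$ and $\varkappa_L\ne0$, then $\olZ=\varkappa_Lx\partial_x$ for some transverse coordinate $x$ around $p$.
\item If $\olZ=\varkappa x\partial_x=\varkappa z\partial_z$ for transverse coordinates $x,z$ and some $\varkappa\ne0$, then locally $z=ax$ for a constant $a>0$.
\item Let $x$ be a transverse coordinate with $x(p)=0$ in which the holonomy group of $L$ contains the germ of a homothety $x\mapsto ax$ with $0<a\ne1$. Then $\olZ$ is a constant multiple of $x\partial_x$ near $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\olZ=h(s)\partial_s$ in a transverse coordinate $s$ with $s(p)=0$. In~(a) and~(b), take respectively
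\[
x=\sign(h(0))\exp\int_0^s\frac{dv}{h(v)}\;,\qquad
x=s\exp\int_0^s\Big(\frac{\varkappa_L}{h(v)}-\frac1v\Big)\,dv\;.
\]
The second integrand is smooth at $0$ because $h(0)=0$ and $h'(0)=\varkappa_L\ne0$. In both cases $dx/ds>0$ near $0$, and $h\,dx/ds$ equals $x$ or $\varkappa_Lx$, as required.

In~(c), we have locally $z=g(x)$ with $g'>0$ and $xg'(x)=g(x)$. Differentiation gives $xg''(x)=0$. Hence $g'$ is a constant $a$, and $g(x)=ax$.

In~(d), we may assume that $s=x$ and $a<1$. Invariance under holonomy gives $h(ax)=ah(x)$ near $0$. So $h(0)=0$, and $h(x)=a^{-n}h(a^nx)\to h'(0)x$ as $n\to\infty$.
\end{proof}

\begin{prop}\label{p: preserved}
Let $\olZ$ be transversely simple, and let $f=\omega(Z)$.
\begin{enumerate}[\rm(a)]
\item We have $df=\varkappa_L\omega$ at the points of each preserved leaf $L$. Thus $0$ is a regular value of $f$, and $M^0=f^{-1}(0)$ consists of finitely many compact leaves.
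\item Each preserved leaf $L$ has a linear atlas with $\olZ=\varkappa_Lx_k\partial_{x_k}$ for all $k$.
\item The other leaves have no holonomy.
\end{enumerate}
\end{prop}

\begin{proof}
Locally $\omega=r\,dx$ and $f=r\,h(x)$ for a non-vanishing function $r$. At a zero of $f$, this gives $df=r\,h'(x)\,dx=\varkappa_L\omega$. So $M^0$ is a compact hypersurface. Being a union of leaves, it has leaves as its components. This proves~(a).

For~(b), let $\varpi$ be the projection of a tubular neighborhood onto $L$. Around each point of $L$, form a chart $(x,y\circ\varpi)$, with $x$ given by Lemma~\ref{l: normal form}~(b) and $y$ a chart of $L$. By Lemma~\ref{l: normal form}~(c), finitely many of these charts form a linear atlas.

By Lemma~\ref{l: normal form}~(a),(c), the holonomy of a loop in a leaf of $M^1$ is the germ of a homothety at a non-zero fixed point. It is therefore trivial, which proves~(c).
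\end{proof}

\section{Global structure}\label{s: global}

\subsection{Effect of a power change}

\begin{lem}\label{l: power}
Let $\FF'$ be obtained from $\FF$ by the power change of exponent $\alpha$ defined by a linear atlas $\{(x_k,y_k)\}$ along a compact leaf $L$.
\begin{enumerate}[\rm(a)]
\item If $L$ has no holonomy, then $\FF'$ is diffeomorphic to $\FF$.
\item Let $\olZ$ be transversely simple, with $\olZ=\varkappa_Lx_k\partial_{x_k}$ near $L$. Then $\olZ|_{M\sm L}$ extends to a transversely simple field of $\FF'$ with the same preserved leaves. The number $\varkappa_L$ is multiplied by $\alpha$, and those of the other preserved leaves do not change.
\item If $\FF$ has a transversely simple field, then so does $\FF'$.
\end{enumerate}
\end{lem}

\begin{proof}
In~(a), the flat bundle is trivial. So a neighborhood of $L$ is $(-\epsilon,\epsilon)\times L$, with leaves $\{x\}\times L$, and the change replaces $x$ with $\sign(x)|x|^\alpha$. Choose a homeomorphism $g$ of $(-\epsilon,\epsilon)$ that equals $\sign(x)|x|^\alpha$ near $0$, equals the identity near $\pm\epsilon$, and is a diffeomorphism away from $0$. Then $g\times\id_L$, extended by the identity, is a diffeomorphism from $\FF'$ to $\FF$.

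Part~(b) holds because $x_k\partial_{x_k}=\alpha u_k\partial_{u_k}$ outside $L$.

Part~(c) follows from~(a) if $L$ has no holonomy. Otherwise Lemma~\ref{l: normal form}~(d) shows that $L$ is preserved and that the hypothesis of~(b) is satisfied.
\end{proof}

\subsection{Transverse structure}

The vector field $E=x\partial_x$ extends smoothly to $S^1_\infty$, since $E=-w\partial_w$ in the coordinate $w=-1/x$. Its zeros are $0$ and $\infty$, where its derivatives are $1$ and $-1$. It is invariant under the group $H$ of the maps $x\mapsto ax$ ($a>0$). The non-trivial elements of $H$ are precisely the hyperbolic elements of $\PSL(2,\R)$ that fix $0$ and $\infty$.

\begin{prop}\label{p: necessity}
If $\FF$ has a transversely simple field $\olZ$, then $\FF$ is of one of the types {\rm(i)--(v)}.
\end{prop}

\begin{proof}
If $M^0=\emptyset$, then, by Lemma~\ref{l: normal form}~(a),(c), the local forms $dx/x$ patch together to a closed form with kernel $T\FF$. So Lemma~\ref{l: closed form} applies.

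Now let $M^0\ne\emptyset$. Replacing $\olZ$ with $-\olZ$ if necessary, we may assume that some $\varkappa_L$ is positive. Around each preserved leaf $L$, perform the power change of exponent $1/|\varkappa_L|$ defined by the atlas of Proposition~\ref{p: preserved}~(b). By Lemma~\ref{l: power}~(b), we obtain a foliation $\FF'$ with a transversely simple field, still denoted by $\olZ$, such that every $\varkappa_L$ is $\pm1$.

Call an $S^1_\infty$-valued transverse coordinate of $\FF'$ \emph{adapted} if it sends $\olZ$ to $E$. There is one around every point $p$. If $p\in M^1$, or if $p\in L$ with $\varkappa_L=1$, it is given by Lemma~\ref{l: normal form}~(a),(b). If $p\in L$ with $\varkappa_L=-1$, take $-1/w$, where $\olZ=-w\partial_w$.

An adapted coordinate takes the value $\infty$ exactly on the preserved leaves with $\varkappa_L=-1$. So, given two adapted coordinates $x$ and $z$, Lemma~\ref{l: normal form}~(c) applies near each point either to $x,z$ or to $-1/x,-1/z$. Hence $x$ and $z$ differ locally by an element of $H$.

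Section~\ref{ss: homogeneous}, with $G=H$, now gives a group $\Hol\FF'\subset H$ and a developing map $D$ that sends the lift of $\olZ$ to $E$. Let $\tilde\phi$ be the lift to $\widetilde M$ of the flow of a vector field representing $\olZ$. Then
\[
D\circ\tilde\phi^t=e^tD\qquad(t\in\R)\;.
\]
Thus the open set $\im D$ is $H$-invariant. It contains $0$, because some $\varkappa_L$ equals $1$. Therefore $\im D$ is $\R$ or $S^1_\infty$.

Suppose that $\Hol\FF'$ is non-trivial. If $\im D=S^1_\infty$, then $\FF'$ is of type~(iv). If $\im D=\R$, then $\FF'$ is of type~(iii); it is elementary because $H$ is abelian and by Proposition~\ref{p: preserved}~(a),(c). Undoing the power changes, we see that $\FF$ is of type~(iii), (iv) or~(v).

Suppose finally that $\Hol\FF'$ is trivial. Then $D$ is a submersion of $M$ to a circle. So $\FF'$ is defined by a closed form and has compact leaves, and it is of type~(i) by Lemma~\ref{l: closed form}. Its leaves have no holonomy, and so $\FF$ is also of type~(i) by Lemma~\ref{l: power}~(a).
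\end{proof}

\begin{prop}\label{p: sufficiency}
Every foliation of one of the types {\rm(i)--(v)} has a transversely simple field.
\end{prop}

\begin{proof}
In the cases~(i) and~(ii), $\FF$ is defined by a closed form $\eta$. The equation $\eta(\olZ)=1$ then defines a transverse vector field without zeros.

In the cases~(iii) and~(iv), we can assume that $\Hol\FF\subset H$ after a conjugation. The pull-back of $E$ by the developing map is then invariant under the deck group. It descends to a transverse vector field of $\FF$, for which every $\varkappa_L$ is $\pm1$.

The case~(v) follows from these two cases and Lemma~\ref{l: power}~(c).
\end{proof}

\section{Existence and description of simple foliated flows}\label{s: existence}

\subsection{Existence}

\begin{prop}\label{p: existence}
Every transversely simple field $\olZ$ is the class of a vector field $Z'$ whose zeros are simple, and whose closed orbits are hyperbolic and avoid a neighborhood of $M^0$. The same is true with the condition $Z'|_{M^0}=0$ in place of the condition on the zeros.
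\end{prop}

\begin{proof}
Let $f=\omega(Z)$. A vector field $Z'$ has class $\olZ$ if and only if $\omega(Z')=f$. Fix a vector field $X$ with $\omega(X)=1$. Let $V$ be a section of $T\FF$ whose restriction to the closed manifold $M^0$ is the gradient of a Morse function. (For the second assertion, or if $M^0=\emptyset$, take $V=0$.)

The function $Vf$ vanishes on $M^0$, and $0$ is a regular value of $f$. So $Vf=bf$ for some $b\in C^\infty(M)$. The vector field $Y=fX+\epsilon V$ thus satisfies
\[
\omega(Y)=f\;,\qquad Yf=(Xf+\epsilon b)\,f\;.
\]
By Proposition~\ref{p: preserved}~(a), $Xf=\varkappa_L\ne0$ on each preserved leaf $L$. Hence we can choose $\epsilon>0$, and then $\delta>0$, so that $Xf+\epsilon b$ has no zero on $\{|f|\le2\delta\}$.

Take a smooth function $\chi:M\to[0,1]$ that equals $0$ on $\{|f|\le\delta\}$ and $1$ on $\{|f|\ge2\delta\}$. By Theorem~\ref{t: KS}, there are vector fields $W$ arbitrarily close to $Y$ whose closed orbits are all hyperbolic. Put $Y'=Y+\chi\,(W-Y)$. If $W$ is uniformly close enough to $Y$, then
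\begin{equation}\label{e: conditions}
f\,\omega(Y')>0\quad\text{on }M^1\;,\qquad
Y'f\ne0\quad\text{on }\{0<|f|\le2\delta\}\;.
\end{equation}
Indeed, $Y$ satisfies both conditions, $Y'=Y$ on $\{|f|\le\delta\}$, and the sets $\{|f|\ge\delta\}$ and $\{\delta\le|f|\le2\delta\}$ are compact.

On $M^0$ we have $Y'=\epsilon V$. So $M^0$ is invariant and contains no closed orbit of $Y'$. Let $c\subset M^1$ be a closed orbit of $Y'$. At a point of $c$ where $|f|$ is minimal, we have $Y'f=0$. By~\eqref{e: conditions}, this forces $|f|>2\delta$ at that point, and hence on all of $c$. Thus $Y'=W$ near $c$, and $c$ is hyperbolic.

The function $\lambda=f/\omega(Y')$ is positive on $M^1$ by~\eqref{e: conditions}, and it equals $1$ on $\{0<|f|\le\delta\}$. Extend it by $1$ over $M^0$, and let $Z'=\lambda Y'$. Then $\omega(Z')=f$, and $Z'$ has the same closed orbits as $Y'$, still hyperbolic. Moreover $Z'=\epsilon V$ on $M^0$, which settles the second assertion.

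For the first one, let $p$ be a zero of $Z'$, with linearization $A$. Then $f(p)=0$, so $p$ is a critical point of the Morse function on some preserved leaf $L$. The map $A$ preserves $T_pL$, where it is given by $\epsilon$ times the Hessian, and is therefore invertible. Differentiating $\omega(Z')=f$ at $p$, we get $\omega\circ A=df=\varkappa_L\omega$. So $A$ is also invertible on $T_pM/T_pL$, and $p$ is simple.
\end{proof}

\subsection{Description}

We can now collect the results. The following statement includes Theorem~\ref{t: main}.

\begin{thm}\label{t: equivalences}
The following conditions on $(M,\FF)$ are equivalent:
\begin{enumerate}[\rm(a)]
\item $\FF$ is of one of the types {\rm(i)--(v)}.
\item There is a transversely simple foliated flow.
\item There is a transversely simple foliated flow that has only simple closed orbits and fixes every point of its preserved leaves.
\item There is a foliated flow that is both simple and transversely simple.
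\end{enumerate}
\end{thm}

\begin{proof}
Conditions~(a) and~(b) are equivalent by Propositions~\ref{p: necessity} and~\ref{p: sufficiency}. By Proposition~\ref{p: existence}, (b) implies~(c) and~(d), and each of these contains~(b).
\end{proof}

\subsection{Complements}

Nothing in this subsection is needed for Theorem~\ref{t: main}. We first recover the uniqueness properties that accompany the theorem in \cite{AKL}.

\begin{prop}\label{p: uniqueness}
Suppose that $\FF$ has a non-compact leaf and a transversely simple field $\olZ$. Then the compact leaves are exactly the preserved ones, and every transverse vector field is a constant multiple of $\olZ$.
\end{prop}

\begin{proof}
On $M^1$, any transverse vector field is $g\olZ$ for a smooth function $g$ that is constant on the leaves. If $M^0=\emptyset$, then the leaves are dense by the first step in the proof of Proposition~\ref{p: necessity}, and the result follows.

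Let $M^0\ne\emptyset$. The flow acts transitively on the set of leaves in each component $C$ of $M^1$, because the orbits of this action are open. Let $L$ be a preserved leaf in $\overline C$. A linear atlas shows that the leaves passing near $L$ are compact if $L$ has no holonomy, and accumulate on $L$ otherwise. By transitivity, all leaves of $C$ behave in the same way. Since $M$ is connected and some leaf is non-compact, the second alternative holds for every $L$. So no leaf of $M^1$ is compact. By Lemma~\ref{l: normal form}~(d), $g$ is constant on a punctured neighborhood of each $L$. It is therefore constant on each $C$, and then on $M^1$, again because $M$ is connected.
\end{proof}

\begin{rem}\label{r: simple only}
A simple foliated flow need not be transversely simple. Let $\FF$ be the foliation of $S^3\times T^2$ pulled back from the Reeb foliation of $S^3$. An irrational linear flow on $T^2$ gives a foliated flow without fixed points or closed orbits, which is vacuously simple. But the compact leaf has non-trivial holonomy with trivial linear part. By Propositions~\ref{p: preserved} and~\ref{p: sufficiency}, $\FF$ is of none of the types (i)--(v).
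\end{rem}

\begin{rem}
Besides the conditions of Theorem~\ref{t: equivalences}, \cite[Theorem~7.9]{AKL} lists one more: only finitely many leaves have holonomy, they are compact, and their holonomy consists of germs of homotheties. This condition is necessary by Proposition~\ref{p: preserved}, but it is not sufficient. Take a smooth circle diffeomorphism with irrational rotation number that is not smoothly conjugate to a rotation \cite{Arnold}. Its suspension foliation has neither compact leaves nor holonomy. A transversely simple field would give an invariant vector field without zeros on the circle, and hence a smooth conjugacy to a rotation.
\end{rem}

\end{document}
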